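\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}

\newcommand{\X}{\overline{X}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{i\partial\overline{\partial}}

\title{A short proof of the hyperbolicity criterion\\ for quotients of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadorel found a condition under which a compactified arithmetic quotient of a bounded symmetric domain is $p$-measure hyperbolic, and its subvarieties of dimension at least $p$ are of general type, modulo an explicit exceptional set. We give a short proof, with the same constants and the same exceptional set. The boundary estimate, previously obtained from toroidal compactifications and Mumford's good metrics, is deduced from the density of the commensurator by a compactness argument. The maximum principle and H\"ormander's theorem then finish the proof.
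\end{abstract}

\section{Introduction}

A projective variety is of \emph{general type} when a smooth projective model of it has big canonical bundle. This property is expected to pass to most subvarieties, and to constrain entire curves.

\begin{conj}[Green--Griffiths \cite{GG}, Lang \cite{Lan}]
In a projective manifold of general type, some proper algebraic subset contains all non-constant entire curves and all positive-dimensional subvarieties that are not of general type.
\end{conj}

Arithmetic quotients of bounded symmetric domains are a natural testing ground. After the lattice is replaced by a suitable subgroup of finite index, their compactifications are of general type, by Tai and Mumford \cite{AMRT,Mum}. They also satisfy the conjecture with the boundary as exceptional set. This is due to Nadel \cite{Nad} for entire curves and to Brunebarbe \cite{Bru} for subvarieties, and Rousseau \cite{Rou} proved Kobayashi hyperbolicity modulo the boundary. Cadorel \cite{Cad} derived these results from one criterion, which improves as the dimension of the subvariety grows. Our purpose is to simplify the proof of that criterion.

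\medskip

Let $\Omega\subset\mathbb C^n$ be a bounded symmetric domain, $\Gamma\subset\mathrm{Aut}(\Omega)$ a torsion-free arithmetic lattice, and $X=\Gamma\backslash\Omega$. We write $\omega$ for the Bergman form, scaled so that $\mathrm{Ric}\,\omega=-\omega$, and $-\gamma<0$ for its largest holomorphic sectional curvature. With $R$ its curvature tensor, put
\begin{equation}\label{Cp}
C_p=\min\Big\{-\sum_{j=1}^pR(v_1,\bar v_1,v_j,\bar v_j)\ ;\ v_1,\dots,v_p\text{ orthonormal}\Big\},\qquad 1\le p\le n.
\end{equation}
These are the constants of \cite[\S2.1]{Cad}. They depend only on $\Omega$.

Let $Y$ be the Baily--Borel compactification of $X$ \cite{BB}. It is a normal projective variety, on which $K_X$ extends to the automorphic $\mathbb Q$-line bundle $\mathcal L=K_Y+\Delta$. Here $\Delta$ is the reduced divisorial part of $Y\setminus X$.\footnote{The divisor $\Delta$ is zero unless the underlying adjoint $\mathbb Q$-group has a factor $\mathrm{PGL}_2$, and \cite{Cad} writes $K_{\X^{BB}}$ for $\mathcal L$. When $\Delta\ne0$, Theorem~\ref{main} also implies the statement with $K_Y$ in place of $\mathcal L$, since a section of $m(\pi^*K_Y-\alpha D)$ gives a section of $mL_\alpha$ with the same zeros in $X$.}
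Let $\pi:\X\to Y$ be a resolution which is an isomorphism over $X$, such that $D=\X\setminus X$ is a simple normal crossing divisor. We set
\[
L_\alpha=\pi^*\mathcal L-\alpha D,
\]
and denote its stable base locus by $\mathbf B(L_\alpha)$.

\begin{thm}[{Cadorel \cite[Theorem 1]{Cad}}]\label{main}
One has $0<\gamma=C_1\le\dots\le C_n=1$. Assume that $L_\alpha$ is effective for a rational number $\alpha>1/C_p$, and let $Z=\mathbf B(L_\alpha)\cup D$. Then:
\begin{enumerate}
\item every subvariety $V\subset\X$ with $\dim V\ge p$ and $V\not\subset Z$ is of general type;
\item $\X$ is infinitesimally $p$-measure hyperbolic modulo $Z$.
\end{enumerate}
Moreover, $Z$ contains the image of every generically immersive holomorphic map $\mathbb C^p\to\X$.
\end{thm}

Following an idea of Rousseau, Cadorel twists the Bergman metric by a power of the norm of an automorphic form. We keep this idea and the short curvature computation that goes with it. Most of the work in \cite{Cad} lies in two other steps, and these are the ones we replace.

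The first is the logarithmic growth of the Bergman norm on $L_0$ near $D$. In \cite{Cad}, as in the earlier work of Cadorel, Rousseau and Taji \cite{CRT}, one passes to a neat subgroup, takes a toroidal compactification \cite{AMRT}, and applies Mumford's theorem on good metrics \cite{Mum}. The estimate is then carried through a finite quotient and a birational transformation. We use none of this, and we quote no growth estimate for automorphic forms. We observe instead that a Hecke correspondence changes the weight of the metric by a bounded amount, because Baily--Borel compactifications are compact. Finitely many correspondences suffice to move any distant point one unit closer to a base point. So the weight grows at most linearly with the distance (Lemma~\ref{linear}). This derivation is, to our knowledge, new.

The second is the passage from curvature to the two conclusions. There \cite{Cad} uses extension theorems for plurisubharmonic functions, the Ahlfors--Schwarz lemma for singular metrics, and Boucksom's volume inequality \cite{Bou}. (The last also gives a lower bound for volumes \cite[Theorem 2]{Cad}, a separate statement that we do not treat.) We make the boundary estimate once, on $\X$, and obtain continuous forms there, as Rousseau did for $p=1$. All curvature arguments then take place where these forms are smooth. The second point follows from the ordinary maximum principle. The first follows from the standard construction of sections with a prescribed $1$-jet, used in a related setting by Boucksom and Diverio \cite{BD}; see also \cite{CDG}.

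\subsection{Organization of the paper}

Section~\ref{sec:curv} contains the curvature inequality and Section~\ref{sec:comp} the boundary estimates. In Section~\ref{sec:forms} we construct the twisted forms, and deduce first the algebraic and then the transcendental part of Theorem~\ref{main}.

\section{Proof of the hyperbolicity criterion}

We write $\norm{\cdot}$ for all norms induced by the Bergman metric, and $d$ for its distance, on $\Omega$ or on $X$. The letter $c$ stands for positive constants that may change from line to line. For a holomorphic map $f$ from a $q$-dimensional manifold to $X$, and local coordinates $t_1,\dots,t_q$, we put
\[
J_f=\Big\|f_*\Big(\frac{\partial}{\partial t_1}\wedge\dots\wedge\frac{\partial}{\partial t_q}\Big)\Big\|^2 .
\]
This is the determinant of the matrix of $f^*\omega$. Up to a constant factor, it is the density of $f^*\omega^q$.

\subsection{Ricci curvature of submanifolds}\label{sec:curv}

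By definition $C_1=\gamma$. The sequence $(C_p)$ is non-decreasing because $\Omega$ has non-positive bisectional curvature, and $C_n=1$ because $\mathrm{Ric}\,\omega=-\omega$.

Let $S\subset X$ be a local submanifold of dimension $q$, with second fundamental form $\mathrm{II}$. Complete a unit tangent vector $v_1$ to an orthonormal basis $v_1,\dots,v_q$ of the tangent space of $S$. The Gauss equation and \eqref{Cp} give
\[
\mathrm{Ric}_S(v_1,\bar v_1)=\sum_{j=1}^q\Big(R(v_1,\bar v_1,v_j,\bar v_j)-\norm{\mathrm{II}(v_1,v_j)}^2\Big)\le-C_q .
\]
In other words, every holomorphic immersion $f$ of a $q$-dimensional manifold into $X$ satisfies
\begin{equation}\label{gauss}
\ddbar\log J_f\ge C_q\,f^*\omega .
\end{equation}

\subsection{Compactifications of $X$ and growth of the Bergman metric}\label{sec:comp}

Let $\mathbf G$ be the connected semisimple $\mathbb Q$-group with respect to which $\Gamma$ is arithmetic. Let $\Lambda$ be the image of $\mathbf G(\mathbb Q)\cap\mathbf G(\mathbb R)^\circ$ in $\mathrm{Aut}(\Omega)$. We need two classical facts.

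\begin{itemize}
\item[(A)] For $g\in\Lambda$, the groups $\Gamma$ and $g^{-1}\Gamma g$ are commensurable. The orbits of $\Lambda$ in $\Omega$ are dense, since $\mathbf G(\mathbb Q)$ is dense in $\mathbf G(\mathbb R)$. See \cite[\S3 and Theorem 5.4]{Mil}.
\item[(B)] Let $g\in\Lambda$, and let $\Gamma'$ have finite index in $g^{-1}\Gamma g$. The covering $X'=\Gamma'\backslash\Omega\to X$ induced by $g$ extends to a finite morphism $\nu_g:Y'\to Y$ of Baily--Borel compactifications, sending boundary to boundary.
\end{itemize}
Fact (B) is part of the construction \cite[\S\S4 and 10]{BB}: both $Y$ and $Y'$ are quotients of the union of $\Omega$ and its rational boundary components, on which $\Lambda$ acts by homeomorphisms.

The natural identification $\nu_g^*K_X=K_{X'}$ extends to an identification
\begin{equation}\label{pull}
\nu_g^*\mathcal L=\mathcal L'\quad\text{on }Y'.
\end{equation}
Indeed, by normality it suffices to check this at a general point of each boundary divisor. There $\nu_g$ has the form $(z_1,z_2,\dots,z_n)\mapsto(z_1^a,z_2,\dots,z_n)$, and it multiplies the frame $z_1^{-1}dz_1\wedge\dots\wedge dz_n$ by the constant $a$.

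Now fix a continuous hermitian metric $|\cdot|$ on $\mathcal L$ over all of $Y$, and define a continuous function $\varphi:X\to\mathbb R$ by
\[
\norm{\cdot}=e^{\varphi}\,|\cdot|\quad\text{on }\mathcal L|_X=K_X .
\]
Fix also a point $x_0\in X$.

\begin{lem}\label{linear}
We have $|\varphi(x)|\le c\,(1+d(x_0,x))$ for all $x\in X$.
\end{lem}

\begin{proof}
Regard $\varphi$ as a $\Gamma$-invariant function on $\Omega$. We first show that
\begin{equation}\label{quasi}
\sup_\Omega|\varphi\circ g-\varphi|<\infty\quad\text{for each }g\in\Lambda .
\end{equation}
Take $\Gamma'=\Gamma\cap g^{-1}\Gamma g$. By (A) and (B) we have two morphisms $\nu_1,\nu_g:Y'\to Y$. By \eqref{pull}, both $\nu_1^*|\cdot|$ and $\nu_g^*|\cdot|$ are continuous metrics on $\mathcal L'$. Both morphisms are local isometries on $X'$, so there
\[
e^{\varphi\circ\nu_1}\,\nu_1^*|\cdot|=\norm{\cdot}=e^{\varphi\circ\nu_g}\,\nu_g^*|\cdot| .
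\]
Thus $\varphi\circ\nu_g-\varphi\circ\nu_1$ is the logarithm of the ratio of two continuous metrics on the compact space $Y'$. This proves \eqref{quasi}.

We continue as in the proof of the \v Svarc--Milnor lemma. Let $o\in\Omega$ lie over $x_0$, and let $Q\subset\Omega$ be the closed ball of radius $2$ about $o$. Since $Q$ is compact and $\Lambda o$ is dense, there is a finite set $F\subset\Lambda$ such that every point of $Q$ is within distance $1$ of $g^{-1}o$ for some $g\in F$. Put $M=\max_{g\in F}\sup_\Omega|\varphi\circ g-\varphi|$.

Given $x\in\Omega\setminus Q$, let $y$ be the point at distance $2$ from $o$ on a shortest geodesic from $o$ to $x$. Choose $g\in F$ with $d(g^{-1}o,y)\le1$. Then
\[
d(o,gx)=d(g^{-1}o,x)\le1+d(y,x)=d(o,x)-1,
\qquad |\varphi(gx)-\varphi(x)|\le M .
\]
After at most $d(o,x)$ such moves we reach $Q$. Hence $|\varphi(x)|\le M\,d(o,x)+\max_Q|\varphi|$ on $\Omega$. Minimizing over the lifts of a point of $X$ gives the lemma.
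\end{proof}

The second estimate is the familiar Poincar\'e growth of $\omega$ (compare \cite{Nad,Rou}), which follows from Cauchy's inequality. Let $\mathbb D$ be the unit disc. Take a coordinate polydisc $\mathbb D^n\subset\X$ centred at a point of $D$, in which $D$ is defined by $w=z_1\cdots z_r$. Write $\partial_j=\partial/\partial z_j$ and $\partial_I=\bigwedge_{j\in I}\partial_j$ for $I\subset\{1,\dots,n\}$.

\begin{lem}\label{cauchy}
On the set $W=\{z\ ;\ \max_j|z_j|\le1/e,\ w\ne0\}$ we have
\[
\norm{\partial_I}\le\frac{c}{|w|},\qquad d(x_0,z)\le c+c\log\log\frac1{|w|}.
\]
\end{lem}

\begin{proof}
There is a constant $A$ such that $\norm{f'(0)}\le A$ for all holomorphic maps $f:\mathbb D\to X$. To see this, lift $f$ to $\Omega$, move $f(0)$ to a fixed point by an automorphism, and apply Cauchy's inequality in the bounded domain $\Omega$.

Let $z\in W$. We obtain a disc in $X$ through $z$ by replacing one coordinate $z_j$ with $z_je^{t\log|z_j|}$ if $j\le r$, or with $z_j+t/2$ if $j>r$, where $t\in\mathbb D$. Therefore
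\[
\norm{\partial_j}\le\frac{A}{|z_j|\log(1/|z_j|)}\quad(j\le r),\qquad\norm{\partial_j}\le2A\quad(j>r).
\]
The first bound follows, since $\norm{\partial_I}\le\prod_{j\in I}\norm{\partial_j}$. For the second, move $z_1,\dots,z_r$ radially, one after the other, until each has modulus $1/e$. This path ends in a fixed compact subset of $X$, and its length is at most $c\sum_{j\le r}\log\log(1/|z_j|)\le c\log\log(1/|w|)$.
\end{proof}

\subsection{The twisted forms}\label{sec:forms}

From now on we assume the hypothesis of Theorem~\ref{main}. Choose $\beta$ with $1/\alpha<\beta<C_p$, and put $\varepsilon=C_p-\beta$. Take $m$ sufficiently divisible, so that the base locus of $mL_\alpha$ is $\mathbf B(L_\alpha)$. View a basis $s_1,\dots,s_N$ of $H^0(\X,mL_\alpha)$ as sections of $mL_0$ vanishing to order at least $m\alpha$ along $D$. Define
\[
\psi=\Big(\sum_{a=1}^N\norm{s_a}^2\Big)^{\beta/m}\quad\text{on }X .
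\]
This function is continuous, vanishes on $X\cap Z$, and is smooth and positive elsewhere.

\begin{prop}\label{forms}
Let $p\le q\le n$.
\begin{enumerate}
\item[(a)] Extended by zero along $D$, the function $\psi$ and the form $\Psi_q=\psi\,\omega^q$ are continuous on $\X$.
\item[(b)] If $f$ is a holomorphic immersion of a $q$-dimensional manifold into $\X\setminus Z$, then $u_f=(\psi\circ f)J_f$ satisfies $\ddbar\log u_f\ge\varepsilon f^*\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On $W$ we have $\norm{s_a}=e^{m\varphi}|s_a|\le c\,e^{m\varphi}|w|^{m\alpha}$. Lemmas~\ref{linear} and~\ref{cauchy} give $e^\varphi\le c\,(\log(1/|w|))^c$. The coefficients of $\omega^q$ are constant multiples of the inner products $\langle\partial_I,\partial_J\rangle$, which are $O(|w|^{-2})$ by Lemma~\ref{cauchy}. So $\psi$ and the coefficients of $\Psi_q$ are bounded by
\[
c\,|w|^{2\alpha\beta-2}\Big(\log\frac1{|w|}\Big)^c .
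\]
This tends to $0$ with $w$, because $\alpha\beta>1$.

(b) Locally on $X$ we can write $\psi=(\sum_a|b_a|^2)^{\beta/m}(\det h)^{-\beta}$, where the $b_a$ are holomorphic and $h$ is the matrix of $\omega$. Since $\ddbar\log\det h=\omega$, we get $\ddbar\log\psi\ge-\beta\omega$ outside $Z$. Add the pull-back of this inequality to \eqref{gauss}, and use $C_q\ge C_p$.
\end{proof}

Up to a constant factor, $u_f$ is the density of $f^*\Psi_q$. By (a), it is thus defined and continuous for \emph{every} holomorphic map $f$ from an open subset of $\mathbb C^q$ to $\X$. It is positive exactly where $f$ is an immersion into $\X\setminus Z$.

\subsubsection{Algebraic hyperbolicity. Proof of the first point}

We use H\"ormander's existence theorem in the following form \cite[Th\'eor\`eme 5.1]{Dem}.

\begin{quote}\itshape
Let $U$ be a Stein manifold of dimension $q$ with a K\"ahler form $\eta$. Let $E$ be a line bundle on $U$ with a possibly singular hermitian metric of curvature at least $\eta$. Then every $\dbar$-closed $L^2$ form of type $(q,1)$ with values in $E$ equals $\dbar v$ for an $L^2$ section $v$ of $K_U\otimes E$.
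\end{quote}

Let $V\not\subset Z$ have dimension $q\ge p$, and let $f:\widetilde V\to V\subset\X$ be a resolution with $\widetilde V$ projective. Choose a non-empty affine open set $U\subset\widetilde V$ on which $f$ is an immersion into $\X\setminus Z$, and put $\eta=f^*\omega$ on $U$. Write $dt=dt_1\wedge\dots\wedge dt_q$ in local coordinates. The rule $|dt|^2_H=1/u_f$ defines a metric $H$ on $K_U$, whose curvature is at least $\varepsilon\eta$ by Proposition~\ref{forms}(b).

Fix $y\in U$, a chart $(t_1,\dots,t_q)$ in $U$ centred at $y$, and a smooth function $\chi$ with compact support in this chart, equal to $1$ near $y$. The function $\theta=(q+1)\chi\log|t|^2$ is plurisubharmonic near $y$, smooth away from $y$, and compactly supported. Hence, for $k$ large, the metric $H^ke^{-\theta}$ on $E=K_U^{\otimes k}$ has curvature at least $\eta$.

For $P\in\{1,t_1,\dots,t_q\}$, let $\tau=\chi P\,(dt)^{\otimes(k+1)}$. The form $\dbar\tau$ is smooth with compact support in $U\setminus\{y\}$. So we can solve $\dbar v=\dbar\tau$ with $v$ square integrable for $H^ke^{-\theta}$. The section $\sigma_P=\tau-v$ of $K_U^{\otimes(k+1)}$ is holomorphic.

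Near every point of $\widetilde V$, both $u_f$ and $\theta$ are bounded above, so the weight $u_f^{-k}e^{-\theta}$ has a positive lower bound. The coefficient of $\sigma_P$ in any chart of $\widetilde V$ is therefore locally square integrable for Lebesgue measure. It follows that $\sigma_P$ extends holomorphically across the analytic set $\widetilde V\setminus U$.

Near $y$, the section $v$ is holomorphic and $|v|^2|t|^{-2q-2}$ is integrable, which forces $v=O(|t|^2)$. Hence
\[
\sigma_{t_j}/\sigma_1=t_j+O(|t|^2)\qquad(1\le j\le q).
\]
The rational map defined by $|(k+1)K_{\widetilde V}|$ is thus an immersion at $y$, and $V$ is of general type.\qed

\subsubsection{$p$-measure hyperbolicity. Proof of the remaining assertions}

Let $\mathbb B^p$ be the unit ball in $\mathbb C^p$, and let $\xi_0=\partial/\partial t_1\wedge\dots\wedge\partial/\partial t_p$ at its origin. The \emph{Kobayashi--Eisenman pseudometric} of a decomposable $p$-vector $\xi$ at $x\in\X$ is
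\[
\mathbf e^p(\xi)=\inf\{\lambda>0\ ;\ \exists f:\mathbb B^p\to\X\text{ holomorphic},\ f(0)=x,\ \lambda f_*\xi_0=\xi\}.
\]
Infinitesimal $p$-measure hyperbolicity modulo $Z$ means that, over $\X\setminus Z$, the function $\mathbf e^p$ dominates a continuous positive metric on decomposable $p$-vectors.

We use Ahlfors' argument to show that every holomorphic map $f:\mathbb B^p\to\X$ satisfies
\begin{equation}\label{ahlfors}
u_f(0)\le\kappa:=\Big(\frac{p+1}{\varepsilon}\Big)^p\max_{\X}\psi .
\end{equation}
We may assume $u_f(0)>0$. Replacing $f(t)$ by $f(\rho t)$ and letting $\rho\uparrow1$, we may also assume that $f$ is defined near the closed ball. The continuous function $(1-|t|^2)^{p+1}u_f(t)$ then has a positive maximum at an interior point $t_0$. Since $u_f(t_0)>0$, the function $u_f$ is smooth near $t_0$ and Proposition~\ref{forms}(b) applies there. At $t_0$ the second derivative test gives
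\[
\varepsilon f^*\omega\le\ddbar\log u_f\le-(p+1)\,\ddbar\log(1-|t|^2).
\]
Taking determinants, we obtain $\varepsilon^pJ_f(t_0)\le(p+1)^p(1-|t_0|^2)^{-p-1}$. Hence
\[
u_f(0)\le(1-|t_0|^2)^{p+1}\psi(f(t_0))\,J_f(t_0)\le\kappa ,
\]
which is \eqref{ahlfors}.

If $x\notin Z$ and $\lambda f_*\xi_0=\xi$, then \eqref{ahlfors} reads $\psi(x)\norm{\xi}^2\le\kappa\lambda^2$. Therefore
\[
\mathbf e^p(\xi)\ge\sqrt{\psi(x)/\kappa}\;\norm{\xi}.
\]
The right-hand side is a continuous positive metric over $\X\setminus Z$, so the second point is proved.

Finally, suppose that $f:\mathbb C^p\to\X$ is generically immersive and that its image is not contained in $Z$. Then $u_f(a)>0$ for some $a\in\mathbb C^p$. Applying \eqref{ahlfors} to $t\mapsto f(a+\rho t)$ gives $\rho^{2p}u_f(a)\le\kappa$ for all $\rho>0$, a contradiction. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
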